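\documentclass[a4paper,10pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ot}{\otimes}
\newcommand{\pig}{\pi_{\mathrm{gen}}}
\newcommand{\wR}{\widetilde{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\len}{length}

\title[Local Langlands in characteristic-zero families]
{A short proof of the local Langlands correspondence\\ in characteristic-zero families}
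\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Disegni's theorem on the existence, uniqueness and
specialisations of the local Langlands correspondence for $\GL_n$ over reduced
Noetherian schemes of characteristic zero. The family is defined as the span of
one vector in the sum of its generic fibres. Its other fibres are controlled by
explicit equations for their Jacquet modules, which deform those of Tanisaki.
The only representation-theoretic input is the classical theory over a field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a new proof of the main theorem of Disegni's paper
\cite[Theorem 4.4.1]{Di}, which attaches a family of smooth representations of
$\GL_n$ to a family of Weil--Deligne representations in characteristic zero. That
theorem is the counterpart of results of Emerton, Helm and Moss
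\cite{EH,He,HM} over complete local rings of mixed characteristic.

The statement and the plan of the proof are in \S\ref{results}. The comparison
with earlier work is in \S\ref{compare}.

\subsection{The results}\label{results}
Let $(F_v)_{v\in S}$ be a finite family of non-archimedean local fields and let
$G:=\prod_{v\in S}\GL_n(F_v)$. Let $X$ be a reduced Noetherian scheme over a
field $K$ of characteristic zero, and let $r'=(r_v,N_v)_{v\in S}$ be a collection
of rank-$n$ Weil--Deligne representations over $X$. Each point $y\in X$ has a
generic Langlands correspondent $V_y:=\pig(r'_{|y})$ over its residue field
$K(y)$. Theorem \ref{main} asserts that a unique torsion-free strictly
co-Whittaker $\OO_X[G]$-module $\pi(r')$ has fibre $V_\eta$ at every generic
point $\eta$. It also asserts that the fibre at any point $x$ is a quotient of
$V_x$, and is all of $V_x$ if the monodromy at $x$ has the same type as at the
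generic point of some component through $x$.

Here is the proof in outline. The theory of derivatives provides a generator
$\xi_y$ of $V_y$, in a uniform way. If $X=\Spec A$ and $Y\subset X$ is any finite
set, put
\[
V_Y:=A[G]\cdot(\xi_y)_{y\in Y}\ \subset\ \bigoplus_{y\in Y}V_y .
\]
We show that $V_Y$ is admissible with cyclic top derivative (Proposition
\ref{structure}), and that its fibre at every $y\in Y$ is $V_y$ (Proposition
\ref{fibres}). Taking for $Y$ the set of generic points gives $\pi(r')$. Adding a
point $x$ to that set gives the surjection from $V_x$ to the fibre of $\pi(r')$.

In \S\ref{sec:field} we list the classical facts that we quote. In
\S\ref{sec:eq} we write down an ideal which annihilates the Jacquet module of
$V_y$, and whose codimension is at most the length of that module. Its generators
are \emph{linear} in the characteristic polynomials of Frobenius on the cokernels
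of the powers of the monodromy. Since these polynomials generate Fitting ideals,
the equations extend from a point to $X$, however the monodromy jumps. In
\S\ref{sec:fam} we prove the two propositions and the theorem.

\subsection{Comparison with earlier work}\label{compare}

\subsubsection*{What is no longer needed}
The proof in \cite{Di} descends the Bernstein variety to $\Q$ and shows that it is
a coarse moduli space for representations of the Weil group. It then builds a
universal co-Whittaker module by glueing induced representations along
intertwining operators. Both the construction of $\pi(r')$ and the study of its
fibres rely on the maps between standard modules attached to Zelevinsky's order on
multisegments, which are imported from \cite[\S\S4.3, 4.5]{EH}. We use none of
these steps. Nor do we use the structure of the Gelfand--Graev representation
\cite{BH}, on which the construction of \cite{He} rests. Our module is defined
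over $X$ from the start, and all places in $S$ are treated together.

\subsubsection*{Points on several components}
Two comments on the second part of the theorem are in order. First, its proof in
\cite{Di} is reduced to the case of one irreducible component. Let $\mathfrak W$
be the universal module over the local ring $(\OO_{X,x},\mathfrak m)$, and let
$\mathfrak K_\eta$ be the kernel of $\mathfrak W\to V_\eta$. One has to show that
a certain submodule lies in $\mathfrak m\mathfrak W+\bigcap_\eta\mathfrak K_\eta$.
The case of one component places it in
$\bigcap_\eta(\mathfrak m\mathfrak W+\mathfrak K_\eta)$, and we do not see how to
pass from this to the required inclusion. In their own setting, Emerton and Helm
obtain the surjection on a dense open set and conjecture it at all points of
characteristic zero \cite[\S1]{EH}; see \cite{Ba,Hel} for related conjectures. Our
argument makes no such reduction and applies to every point.

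Secondly, the criterion for the surjection to be an isomorphism involves a generic
point $\eta$, which must be understood to be the same for all $v\in S$. The
wording in \cite{Di} would also allow $\eta$ to depend on $v$, but with that
reading the assertion is false (Remark \ref{quantifier}).

\subsubsection*{Related works}
The use of Schwartz functions to generate a family, and the resulting proof of
uniqueness, are due to Emerton and Helm \cite[\S6.3]{EH}. Constructing the family
inside the product of its generic fibres is an idea of Helm \cite[\S6]{He}, also
used in \cite{Di}. The symmetry argument in Proposition \ref{structure} is in the
spirit of Bushnell and Henniart \cite{BH}, and the multiplicity spaces of
\S\ref{sec:VY} are standard (see \cite[\S7.8]{BC}, \cite[\S3]{Di}). For $u=1$, the
relations \eqref{tan} are those in Tanisaki's form \cite{Ta} of the De
Concini--Procesi presentation \cite{DP} of the cohomology of Springer fibres. The
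induction in Lemma \ref{codim} is adapted from \cite{Ta}, and the comparison with
a finite set of points follows Garsia and Procesi \cite{GP}. We have not seen the
deformed equations, or their extension by Fitting ideals, elsewhere.

\section{The correspondence over a field}\label{sec:field}

This section fixes notation and collects the results that we quote. All
representations of $p$-adic groups are smooth. The letter $\Omega$ denotes an
algebraically closed field containing $\C$; the classical results below are
algebraic, and hold over $\Omega$ as they do over $\C$.

\subsection{The top derivative}\label{sec:der}
Let $U\subset P\subset G$ be the products over $S$ of the upper unipotent and of
the mirabolic subgroups, and let $\psi$ be a non-degenerate complex character of
$U$. We need the following from \cite[\S5]{BZ1} and \cite[\S3]{BZ2}; the Galois
descent which removes the dependence on roots of unity is as in \cite[\S3.1]{EH}.

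The top derivative $V\mapsto V^{(n)}$ is an exact functor from $\Q[P]$-modules to
$\Q$-vector spaces. It commutes with direct sums, hence with extension of scalars.
If $V$ is complex, then $V^{(n)}$ is the space of $(U,\psi)$-coinvariants, and we
write $\lambda\colon V\to V^{(n)}$ for the projection. The irreducible
representation $\text{c-Ind}_U^P\psi$ has a model $\cS$ over $\Q$, with
$\cS^{(n)}=\Q$. There is a natural $P$-equivariant injection
$\cS\ot_\Q V^{(n)}\to V$ which induces the identity on top derivatives. Its image
is the space $\mathfrak J(V)$ of Schwartz functions.

\begin{defi}[\cite{He}, \cite{Di}]
An $\OO_X[G]$-module $V$ is \emph{strictly co-Whittaker} if it is admissible (its
invariants under every compact open subgroup are coherent), $V^{(n)}\cong\OO_X$,
and $\mathfrak J(V)$ generates $V$.
\end{defi}

Fix a non-zero $s\in\cS$, and consider the natural map
\[
\iota\colon V^{(n)}\to V,\qquad e\mapsto s\ot e .
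\]
Let $A$ be a $\Q$-algebra and $V$ an $A[G]$-module with $V^{(n)}=Ae$. As $s$
generates $\cS$, the space $\mathfrak J(V)$ generates $V$ if and only if the single
vector $\iota(e)$ does. In that case, for every $A[G]$-module $V'$, the naturality
of $\iota$ gives an injection
\begin{equation}\label{hom}
\Hom_{A[G]}(V,V')\hookrightarrow V'^{(n)},\qquad \varphi\mapsto\varphi^{(n)}(e).
\end{equation}

\subsection{The generic correspondence}\label{sec:gen}
For each $v$, choose a representative $\rho$ in every class of irreducible complex
representations of $W_{F_v}$ modulo unramified twists. Let $\sigma_\rho$ be the
supercuspidal representation attached to $\rho$ by the unitary local Langlands
correspondence, twisted by $|\det|^{(n-1)/2}$. Write $\rho[t]$ for the twist of
$\rho$ by the unramified character sending a geometric Frobenius $\phi$ to $t$, and
$\sigma_\rho[t]$ for the twist by $t^{\mathrm{val}\circ\det}$. There is an integer
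$f_\rho\geq1$ such that
\[
\rho[t]\cong\rho[t']\iff t^{f_\rho}=t'^{f_\rho}\iff\sigma_\rho[t]\cong\sigma_\rho[t'].
\]
Let $q$ be the residue cardinality of $F_v$, and put $u_\rho:=q^{-f_\rho}$. Let
$\mathrm{Sp}(\rho[t],l):=\bigoplus_{a=0}^{l-1}\rho[q^{-a}t]$, where the monodromy
maps each summand onto the next. Let $\mathrm{St}(\sigma_\rho[t],l)$ be the unique
irreducible subrepresentation of the normalised induction
$\sigma_\rho[q^{1-l}t]\times\dots\times\sigma_\rho[q^{-1}t]\times\sigma_\rho[t]$.

Let $r'=(r_v,N_v)_{v\in S}$ be a collection of $n$-dimensional Weil--Deligne
representations over a field of characteristic zero. The generic correspondence
attaches to it an admissible representation $\pig(r')$ of $G$ over the same field,
compatibly with field extensions (\cite[\S4]{BS}, \cite[\S4.2]{EH}; we use the
normalisation of \cite{Di}). Over $\Omega$, list the indecomposable summands of the
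Frobenius-semisimplifications of all the $(r_v,N_v)$ as
\begin{equation}\label{summands}
\mathrm{Sp}(\rho_j[t_j],l_j),\qquad j=1,\dots,h.
\end{equation}
Then, for a suitable ordering, $\pig(r')$ is the normalised parabolic induction to
$G$
\begin{equation}\label{standard}
\mathrm{St}(\sigma_{\rho_1}[t_1],l_1)\times\dots\times\mathrm{St}(\sigma_{\rho_h}[t_h],l_h).
\end{equation}
The space $\pig(r')^{(n)}$ is one-dimensional. The ordering is such that every
non-zero quotient of $\pig(r')$ has non-zero top derivative \cite{JS}. Thus
$\pig(r')$ is generated by its Schwartz functions.

\subsection{Bernstein blocks}\label{sec:block}
Fix integers $m_\rho\geq0$ such that, for each $v$, the sum of $m_\rho\dim\rho$
over the $\rho$ belonging to $v$ is $n$. Let $L\subset G$ be a standard Levi
subgroup with $m_\rho$ consecutive blocks of size $\dim\rho$ for each $\rho$. We
number these $m_\rho$ blocks \emph{from the last to the first}. Let
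$\sigma:=\bigotimes_\rho\sigma_\rho^{\ot m_\rho}$, let $L^0\subset L$ be the
subgroup where all blocks have unit determinant, and put
\[
\wR:=\C[L/L^0]=\C[t_{\rho,i}^{\pm1}]\ \supset\ R:=\C[z_{\rho,i}^{\pm1}]\ \supset\
Z:=R^{\prod_\rho S_{m_\rho}},\qquad z_{\rho,i}:=t_{\rho,i}^{f_\rho}\quad(1\leq i\leq m_\rho).
\]
Note that $Z$ is the ring of invariants of a finite group acting on $\wR$. Let
$\Sigma:=\sigma\ot\wR$ be the universal unramified twist of $\sigma$. For a
$\C$-algebra map $\chi\colon\wR\to\Lambda$, put
$\sigma_\chi:=\Sigma\ot_{\wR}\Lambda$. Write $\Ind$ for normalised induction from
the upper parabolic with Levi $L$. Write $J(V)$ for the direct summand of the
corresponding normalised Jacquet module of $V$ which lies in the Bernstein block of
$\sigma$. The functor $J$ is exact and commutes with extension of scalars.

\begin{enumerate}
\item[(B1)] The ring $R$ is the centre of the block of $L$ containing $\sigma$, and
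$Z$ is the centre of the block of $G$ containing $\Ind\sigma$. They act on
$\sigma_\chi$ and on $\Ind\sigma_\chi$ through $\chi$. Over $\Omega$, the
representation $\Sigma\ot\Omega$ is projective, and the irreducible objects of the
first block are the $\sigma_\chi$ for $\chi\colon\wR\to\Omega$. A finitely generated
complex representation in the second block is admissible over $Z$
\cite[\S\S1--3]{BD}.

\item[(B2)] The $\wR$-module $(\Ind\Sigma)^{(n)}$ is free of rank one
\cite[\S4]{BZ2}. Over $\Omega$, the semisimplification of a product
$\pi_1\times\dots\times\pi_h$ of irreducible representations does not depend on the
order of the factors \cite[1.9]{Ze}. Hence, for $\chi\colon\wR\to\Omega$, the
representation $\Ind\sigma_\chi$ has exactly one generic constituent, which depends
only on $\chi|_Z$.

\item[(B3)] If $V\neq0$ lies in the block of $\Ind\sigma$, then $J(V)\neq0$. Indeed,
an irreducible subquotient of $V$ embeds in a product of representations
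$\sigma_\rho[t]$ in some order, and adjacent factors with different $\rho$ may be
exchanged \cite[2.5, 2.9, 4.2]{BZ2}.
\end{enumerate}

\section{Equations for Jacquet modules}\label{sec:eq}

The constituents of the Jacquet module of \eqref{standard} are indexed by shuffles
of the segments. We first find equations for these shuffles by elementary algebra,
then translate the result into two statements about lengths.

\subsection{Shuffles}\label{sec:shuffle}
Let $\Lambda$ be a commutative ring, let $u\in\Lambda^\times$, and let
$z_1,\dots,z_m,T$ be variables. For $I\subset\{1,\dots,m\}$, put
\[
D:=\prod_{i=1}^m(T-z_i),\qquad Q_I:=\prod_{i\in I}(T-u^{c(i)}z_i),\quad
\text{where } c(i):=\#\{i'\notin I: i<i'\leq m\}.
\]
For $E\in\Lambda[T]$, let $\langle E,I\rangle\subset\Lambda[z_1,\dots,z_m]$ be the
ideal generated by the coefficients of the remainder of $EQ_I$ on division by $D$.
It is the smallest ideal modulo which $D$ divides $EQ_I$.

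Suppose given \emph{strings} $(\beta_j,u\beta_j,\dots,u^{l_j-1}\beta_j)$ for
$1\leq j\leq h$, with $\beta_j\in\Lambda$ and $\sum l_j=m$. A \emph{shuffle} is one
of the $m!/\prod l_j!$ ways of interleaving the strings while keeping the order
within each. It defines a point of $\Lambda^m$. Put
\begin{equation}\label{ideal}
E_k:=\prod_{j}\ \prod_{0\leq a<\min(k,l_j)}(T-u^a\beta_j),\qquad
\fa:=\sum_I\ \langle E_{m-|I|},I\rangle .
\end{equation}

\begin{lemm}\label{vanish}
The ideal $\fa$ vanishes at every shuffle.
\end{lemm}

\begin{proof}
Specialise $(z_i)$ to a shuffle. We show that $D\mid E_kQ_I$ for $k=m-|I|$ by
induction on $m$, the case $m=0$ being trivial. The term $z_1$ is the first term of
one of the strings. Remove it, and denote by a prime the objects attached to the
remaining strings and to their shuffle $(z_2,\dots,z_m)$. Comparing factors, we have
\[
(T-z_1)E'_{k-1}\mid E_k\quad(k\geq1),\qquad\quad
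(T-z_1)E'_k\mid(T-u^kz_1)E_k\quad(k\geq0).
\]
If $1\notin I$, then $Q_I=Q'_I$ and $D'\mid E'_{k-1}Q'_I$; use the first
divisibility. If $1\in I$, then $Q_I=(T-u^kz_1)Q'_{I-\{1\}}$ and
$D'\mid E'_kQ'_{I-\{1\}}$; use the second.
\end{proof}

\begin{lemm}\label{codim}
If $\Lambda$ is a field, then $\dim\Lambda[z_1,\dots,z_m]/\fa\leq m!/\prod_j l_j!$.
\end{lemm}

\begin{proof}
Let $\nu_k:=\sum_j\max(l_j-k,0)$, so that $E_k$ is monic of degree $m-\nu_k$. Let
$C$ be the graded algebra associated with the filtration of
$\Lambda[z_1,\dots,z_m]/\fa$ by degree. As $D$ and $Q_I$ are homogeneous in
$(T,z_1,\dots,z_m)$, taking leading terms shows that $D\mid T^{m-\nu_k}Q_I$ in
$C[T]$, for $k=m-|I|$. For $I=\emptyset$ this says that $D=T^m$. Therefore
\begin{equation}\label{tan}
T^{\nu_{m-|I|}}\ \text{ divides }\ Q_I\ \text{ in } C[T],\qquad\text{for all } I.
\end{equation}
We prove by induction on $m$ that every commutative $\Lambda$-algebra $C$ generated
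by elements $z_1,\dots,z_m$ satisfying \eqref{tan} has dimension at most
$m!/\prod l_j!$. This is clear for $m=0$.

Let $m\geq1$, order the lengths so that $l_1\geq\dots\geq l_h\geq1$, and put
$z:=z_1$. Let $I\subset\{2,\dots,m\}$ and $k:=m-1-|I|$, and write
$Q_I=\sum_{a\in\mathbf Z}b_aT^a$. Since $Q_{I\cup\{1\}}=(T-u^kz)Q_I$, the relations
\eqref{tan} for $I$ and for $I\cup\{1\}$ read
\[
b_a=0\quad(a<\nu_{k+1}),\qquad\quad b_{a-1}=u^kz\,b_a\quad(a<\nu_k).
\]
With $\delta:=\nu_k-\nu_{k+1}=\#\{j:l_j>k\}$, they imply
\begin{equation}\label{two}
b_a\in zC\quad(a<\nu_k-1),\qquad\quad z^{\delta}b_a=0\quad(a<\nu_k).
\end{equation}
Taking $I=\{2,\dots,m\}$ and $a=m-1$, we find $z^h=0$.

For $1\leq j\leq h$, the cyclic module $z^{j-1}C/z^jC$ is isomorphic to a quotient
algebra $C_j$ of $C/zC$. If $l_j>k$, the first part of \eqref{two} shows that
$T^{\nu_k-1}\mid Q_I$ in $C_j[T]$. If $l_j\leq k$, then $\delta\leq j-1$, and the
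second part shows that $T^{\nu_k}\mid Q_I$ in $C_j[T]$. These are the relations
\eqref{tan} for the generators $z_2,\dots,z_m$ of $C_j$, with $l_j$ replaced by
$l_j-1$. By induction,
\[
\dim C=\sum_j\dim C_j\leq\sum_j\frac{(m-1)!\,l_j}{\prod_i l_i!}=\frac{m!}{\prod_i l_i!}.
\qedhere
\]
\end{proof}

\subsection{Lengths of Jacquet modules}\label{sec:length}
Let $r'$ be given over $\Omega$, with summands \eqref{summands}. We use the notation
of \S\ref{sec:block} for $m_\rho:=\sum_{\rho_j=\rho}l_j$. For each $\rho$, apply
\S\ref{sec:shuffle} to the variables $z_{\rho,i}$, to $u=u_\rho$, and to the strings
of length $l_j$ starting at $\beta_j=t_j^{f_\rho}$, for those $j$ with
$\rho_j=\rho$. Denote the polynomials in \eqref{ideal} by $E_{\rho,k}$. Let
\[
\fa(r')\subset R_\Omega:=R\ot_\C\Omega
\]
be the ideal generated by the ideals \eqref{ideal} for all $\rho$.

\begin{lemm}\label{ann}
The ideal $\fa(r')$ annihilates $J(\pig(r'))$, and
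$\dim R_\Omega/\fa(r')\leq\len J(\pig(r'))$.
\end{lemm}

\begin{proof}
Regard the $t_j$ as indeterminates. Then \eqref{standard} defines a representation
$\Pi$ over $\Lambda:=\C[t_1^{\pm1},\dots,t_h^{\pm1}]$, which specialises to
$\pig(r')$. The only non-zero supercuspidal Jacquet module of
$\mathrm{St}(\sigma_\rho[t],l)$ is
$\sigma_\rho[q^{1-l}t]\ot\dots\ot\sigma_\rho[t]$, and the others have no
supercuspidal constituent \cite[9.5]{Ze}. So by the geometric lemma
\cite[2.12]{BZ2}, $J(\Pi)$ has a filtration with one graded piece $\sigma_\chi$,
$\chi\colon\wR\to\Lambda$, for each choice of a shuffle for every $\rho$. With our
numbering of the blocks, that shuffle is $(\chi(z_{\rho,i}))_i$. Hence
$J(\pig(r'))$ has length $\prod_\rho m_\rho!/\prod_j l_j!$. The inequality now
follows from Lemma \ref{codim}, as inverting the variables cannot increase a finite
dimension.

The characters $\chi|_R$ which occur are pairwise distinct. Over the fraction field
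of $\Lambda$, therefore, $J(\Pi)$ is the direct sum of its graded pieces, and it is
annihilated by the ideals \eqref{ideal} by Lemma \ref{vanish}. As $J(\Pi)$ is free
over $\Lambda$, these ideals annihilate $J(\Pi)$ itself, and we may specialise.
\end{proof}

\begin{lemm}\label{bound}
Let $V$ be an admissible $\Omega[G]$-module generated by $\mathfrak J(V)$, with
$\dim V^{(n)}\leq1$. If an ideal $\fa\subset R_\Omega$ of finite codimension
annihilates $J(V)$, then $\len J(V)\leq\dim R_\Omega/\fa$.
\end{lemm}

\begin{proof}
As $V$ is admissible and finitely generated, $J(V)$ has finite length. By Frobenius
reciprocity, \eqref{hom} and (B2), for every $\chi\colon\wR\to\Omega$ we have
\[
\dim\Hom_L(J(V),\sigma_\chi)=\dim\Hom_G(V,\Ind\sigma_\chi)\leq1 .
\]
Let $C$ be a local factor of $R_\Omega/\fa$ such that the corresponding summand
$J_C$ of $J(V)$ is non-zero. All constituents of $J_C$ are isomorphic to one
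$\sigma_\chi$, so $J_C$ has a unique maximal submodule. By projectivity, the
surjection $\Sigma\ot\Omega\to\sigma_\chi$ lifts to a surjection onto $J_C$. It is
$R$-linear by (B1), so it factors through $\Sigma\ot_RC$. Since $\wR$ is finite
\'etale over $R$, the algebra $\wR\ot_RC$ is a product of copies of $C$. Thus
$\Sigma\ot_RC$ is a direct sum of representations of length $\dim C$. One of them
does not map into the maximal submodule of $J_C$, hence surjects onto $J_C$. So
$\len J_C\leq\dim C$, and we sum over $C$.
\end{proof}

\section{The correspondence over a scheme}\label{sec:fam}

Let $X$ be a reduced Noetherian scheme over a field $K$ of characteristic zero. Let
$r'=(r_v,N_v)_{v\in S}$ be a collection of Weil--Deligne representations on locally
free $\OO_X$-modules $M_v$ of rank $n$. For $y\in X$, put $V_y:=\pig(r'_{|y})$ and
choose a basis $e_y$ of $V_y^{(n)}$. By \S\S\ref{sec:der}--\ref{sec:gen}, the vector
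$\xi_y:=\iota(e_y)$ generates $V_y$ over $K(y)[G]$.

\subsection{The modules $V_Y$}\label{sec:VY}
In this subsection $X=\Spec A$. For a finite set $Y\subset X$, put
\[
e:=(e_y)_{y\in Y},\qquad\xi:=\iota(e)=(\xi_y)_{y\in Y},\qquad
V_Y:=A[G]\,\xi\ \subset\ \bigoplus_{y\in Y}V_y .
\]
We study $V_Y$ after the faithfully flat extension $A\to A\ot_\Q\C$.

\subsubsection*{Multiplicity spaces}
By Clifford theory, each $\rho$ is induced from a representation $\tau$ of the
subgroup generated by the inertia group $I_{F_v}$ and $\phi^{f_\rho}$. The
restriction of $\tau$ to $I_{F_v}$ is irreducible; it occurs once in $\rho$, and in
none of the other chosen representatives. Put
\[
H_\rho:=\Hom_{I_{F_v}}(\tau,M_v\ot_\Q\C).
\]
This is a finite projective $A\ot_\Q\C$-module, zero for almost all $\rho$, and its
formation commutes with base change. It carries operators $\Phi$ and $N$, induced by
$\phi^{f_\rho}$ and $N_v$. The same construction applied to $\rho[t]$ gives a line on
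which $\Phi=t^{f_\rho}$. Hence, at a geometric point where $r'$ has the summands
\eqref{summands}, the Jordan blocks of $N$ on $H_\rho$ have sizes
$(l_j)_{\rho_j=\rho}$, and
\begin{equation}\label{coker}
\det(T-\Phi\mid H_\rho/N^kH_\rho)=E_{\rho,k}\qquad(k\geq0).
\end{equation}
(Frobenius-semisimplification does not change these characteristic polynomials.)

\subsubsection*{Geometric points}
The ring $A\ot_\Q\C$ is a finite product of rings over each of which every $H_\rho$
has constant rank. Let $B$ be any one of them. We use the notation of
\S\ref{sec:block} for $m_\rho:=\mathrm{rank}_BH_\rho$, regard $H_\rho$ as a
$B$-module, and put $V:=V_Y\ot_AB$. For a geometric point $\bar y\colon B\to\Omega$
above $y\in X$, put $V_{\bar y}:=V_y\ot_{K(y)}\Omega=\pig(r'_{|\bar y})$. The natural
maps
\begin{equation}\label{points}
V\to\prod_{\bar y}V_{\bar y},\qquad V^{(n)}\to\prod_{\bar y}V_{\bar y}^{(n)},\qquad
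J(V)\to\prod_{\bar y}J(V_{\bar y}),
\end{equation}
where $\bar y$ runs over the geometric points above $Y$, are injective. Indeed,
$K(y)\ot_AB$ is a factor of $K(y)\ot_\Q\C$, hence reduced. So for any $K(y)$-vector
space $W$, the module $W\ot_AB$ embeds in the product of its geometric fibres. Apply
this to $V_y$, to its top derivative and to its Jacquet module, and use the exactness
of these functors.

\begin{prop}\label{structure}
The $A[G]$-module $V_Y$ is admissible, and $V_Y^{(n)}=Ae$.
\end{prop}

\begin{proof}
As $V_Y$ contains $\Q[P]\xi=\cS\ot e$, we have $e\in V_Y^{(n)}$. By faithful flatness
it suffices to show, for each $B$, that $V$ is admissible over $B$ and that
$V^{(n)}=Be$. Define $\alpha\colon Z\to B$ by sending, for each $\rho$, the
coefficients of $\prod_i(T-z_{\rho,i})$ to those of $\det(T-\Phi\mid H_\rho)$. Given
$\bar y$, extend $\bar y\circ\alpha$ to $\chi\colon\wR\to\Omega$. By \eqref{standard},
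\eqref{coker} for large $k$, and (B2), the representations $V_{\bar y}$ and
$\Ind\sigma_\chi$ have the same generic constituent.

The Bernstein centre acts on $V_{\bar y}$ by scalars, by \eqref{hom}. It must then
act through $\bar y\circ\alpha$. By \eqref{points}, $V$ lies in the block of
$\Ind\sigma$ and $Z$ acts on it through $\alpha$. For a compact open subgroup $G'$,
the $B$-module $V^{G'}$ is spanned by $(\C[G]\xi)^{G'}$, which is finite over $Z$ by
(B1). Thus $V$ is admissible.

For $g\in G$, the composite $w_g:=\lambda\circ g\circ\iota$ is a natural endomorphism
of the top derivative functor on complex representations. On $(\Ind\Sigma)^{(n)}$ it
is multiplication by some $a_g\in\wR$. If a representation over $\Omega$ has finite
length and one-dimensional top derivative, then by naturality and exactness $w_g$
acts by the same scalar as for its generic constituent. So by (B2) the value
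$\chi(a_g)$ depends only on $\chi|_Z$, which means that $a_g\in Z$. For the same
reason $w_g$ acts on $V_{\bar y}^{(n)}$ by $\bar y(\alpha(a_g))$. By \eqref{points},
\[
\lambda(g\xi)=w_g(e)=\alpha(a_g)\,e .
\]
As the elements $\lambda(g\xi)$ span $V^{(n)}$ over $B$, we conclude that
$V^{(n)}=Be$.
\end{proof}

\begin{prop}\label{fibres}
For every $x\in Y$, the projection $V_Y\ot_AK(x)\to V_x$ is an isomorphism.
\end{prop}

\begin{proof}
The map is surjective, since $\xi_x$ generates $V_x$. Choose a factor $B$ with a
geometric point $\bar x\colon B\to\Omega$ above $x$, and put
$V':=V\ot_{B,\bar x}\Omega$. We must show that $V'\to V_{\bar x}$ is injective. We
have seen that $V$, hence $V'$, lies in the block of $\Ind\sigma$. So by (B3) it is
enough to prove that $\len J(V')\leq\len J(V_{\bar x})$.

View $H_\rho/N^kH_\rho$ as a $B[T]$-module with $T$ acting by $\Phi$, and let
$\mathscr F_{\rho,k}\subset B[T]$ be its zeroth Fitting ideal. Fitting ideals commute
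with base change, and that of a finite-dimensional $\Omega[T]$-module is generated by
the characteristic polynomial of $T$. So by \eqref{coker}, at every geometric point
$\bar y$ the image of $\mathscr F_{\rho,k}$ generates the ideal $(E_{\rho,k})$
attached to $r'_{|\bar y}$. Let $\fa\subset R\ot_\C B$ be generated by the ideals
\[
\langle E,I\rangle,\qquad I\subset\{1,\dots,m_\rho\},\quad E\in\mathscr F_{\rho,\,m_\rho-|I|},
\]
formed with the variables $z_{\rho,i}$ and with $u=u_\rho$, for all $\rho$. Then at
every $\bar y$ the image of $\fa$ generates $\fa(r'_{|\bar y})$.

By Lemma \ref{ann}, the ideal $\fa$ annihilates every $J(V_{\bar y})$. By
\eqref{points} it annihilates $J(V)$. Hence $\fa(r'_{|\bar x})$ annihilates
$J(V')=J(V)\ot_B\Omega$. By Proposition \ref{structure} we may apply Lemma
\ref{bound} to $V'$, and together with Lemma \ref{ann} it gives
\[
\len J(V')\ \leq\ \dim R_\Omega/\fa(r'_{|\bar x})\ \leq\ \len J(V_{\bar x}).\qedhere
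\]
\end{proof}

\subsection{Existence, uniqueness and specialisation}
We no longer assume that $X$ is affine. A \emph{generic point} of $X$ is the generic
point of an irreducible component. We write $N\sim N'$ if the nilpotent operators
$N$ and $N'$ have the same Jordan type.

\begin{theo}\label{main}
Let $K$ be a field of characteristic zero, $X$ a reduced Noetherian $K$-scheme, and
$r'=(r_v,N_v)_{v\in S}$ a collection of rank-$n$ Weil--Deligne representations over
$X$.
\begin{enumerate}
\item Up to isomorphism, there is exactly one torsion-free strictly co-Whittaker
$\OO_X[G]$-module $\pi(r')$ such that $\pi(r')\ot K(\eta)\cong\pig(r'_{|\eta})$ for
every generic point $\eta$ of $X$.
\item For every $x\in X$ there is a $G$-equivariant surjection
\[
\pig(r'_{|x})\to\pi(r')\ot K(x),
\]
unique up to $K(x)^\times$. It is an isomorphism if $x$ lies in the closure of a
generic point $\eta$ such that $N_{v,\eta}\sim N_{v,x}$ for all $v\in S$.
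\end{enumerate}
\end{theo}

\begin{proof}
\emph{Existence.} Let $\mathscr V:=\bigoplus_\eta i_{\eta*}V_\eta$, where
$i_\eta\colon\Spec K(\eta)\to X$ runs over the generic points. Define $\pi(r')$ to be
the $\OO_X[G]$-submodule of $\mathscr V$ generated by the global section
$(\xi_\eta)_\eta$. It is quasi-coherent and torsion-free, with generic fibres
$V_\eta$. On an affine open $\Spec A$ it is given by $V_Y$, where $Y$ is the set of
generic points of $\Spec A$. By Proposition \ref{structure} it is admissible, and its
top derivative is $\OO_X\cdot(e_\eta)_\eta$, which is free of rank one because $X$ is
reduced. Its generator is a Schwartz function, so it is strictly co-Whittaker.

\emph{Uniqueness.} Let $\pi'$ be another such module, and let $e'$ be a basis of
$\pi'^{(n)}$. Scale the isomorphisms $\pi'\ot K(\eta)\cong V_\eta$ so that they take
$e'$ to $e_\eta$. As $\pi'$ is torsion-free, they embed it in $\mathscr V$. The
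generator $\iota(e')$ goes to $(\xi_\eta)_\eta$, so the image is $\pi(r')$.

\emph{The surjection.} We may assume that $X=\Spec A$; let $Y$ be its set of generic
points. The projection $V_{Y\cup\{x\}}\to V_Y$ is surjective. With Proposition
\ref{fibres}, it gives
\[
V_x\cong V_{Y\cup\{x\}}\ot_AK(x)\twoheadrightarrow V_Y\ot_AK(x)=\pi(r')\ot K(x).
\]
The target has one-dimensional top derivative, so uniqueness follows from
\eqref{hom}.

\emph{The isomorphism.} Let $\eta$ be as in the statement. By going-down, some factor
$B$ of $A\ot_\Q\C$ has geometric points $\bar x$ and $\bar\eta$ above $x$ and $\eta$,
with $\bar x$ a specialisation of $\bar\eta$. At either point,
\[
\mathrm{rank}\,N_v^k=\sum_\rho\dim\rho\cdot\mathrm{rank}(N^k\mid H_\rho),
\]
where $\rho$ runs over the representatives belonging to $v$. Each term can only drop
from $\bar\eta$ to $\bar x$ and the sums agree, so all terms agree. Thus the same
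pairs $(\rho_j,l_j)$ occur in \eqref{standard} for $V_{\bar x}$ and for
$V_{\bar\eta}$. Let $G'$ be an open subgroup of $\prod_v\GL_n(\OO_{F_v})$. The
dimension of the $G'$-invariants of \eqref{standard} depends neither on the $t_j$, by
the Iwasawa decomposition, nor on the ordering, by (B2). As $\pi(r')^{G'}$ is coherent
and $G'$-invariants commute with base change, semicontinuity gives
\[
\dim(\pi(r')\ot K(x))^{G'}\ \geq\ \dim V_\eta^{G'}\ =\ \dim V_x^{G'}.
\]
The surjection is therefore injective on $G'$-invariants for all $G'$, hence
injective.
\end{proof}

\begin{rema}\label{quantifier}
In part 2, one cannot let $\eta$ depend on $v$. Take $n=2$, $S=\{v,w\}$ and
$X=\Spec K[a,b]/(ab)$, and let $x$ be the origin. At both places take the Weil
representation $1\oplus|\cdot|$, and let $N_v=aN_0$ and $N_w=bN_0$, where $N_0$ maps
the first line onto the second. Each of $N_v$, $N_w$ vanishes at $x$ and on one of the
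two components. The representation $V_x$ is a tensor product of two reducible
principal series, and it has a one-dimensional constituent. On the other hand, each
$V_\eta$ restricts to one of the two factors of $G$ as a direct sum of copies of a
twisted Steinberg representation over $K$. So the subquotient $\pi(r')\ot K(x)$ of
$\bigoplus_\eta V_\eta$ has no one-dimensional constituent, and it is not isomorphic
to $V_x$.
\end{rema}

\end{document}
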